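\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,tikz-cd,fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\THH}{\mathrm{THH}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\coTHH}{\mathrm{coTHH}}
\newcommand{\coHH}{\mathrm{coHH}}
\newcommand{\coTC}{\mathrm{coTC}}
\newcommand{\Kinv}{K^{\mathrm{inv}}}
\newcommand{\comod}{\mathrm{CoMod}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Nuc}{\mathrm{Nuc}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ps}{\langle\!\langle X\rangle\!\rangle}
\newcommand{\hG}{\widehat{G}^c}

\numberwithin{equation}{section}
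\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}

\title{A Dundas--Goodwillie--McCarthy theorem for coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{coalgebra, coHochschild homology, cyclotomic trace, $K$-theory, dualizable category.}
\subjclass[2020]{Primary: 19D55, 16T15, 55P43. Secondary: 16E40, 18F50, 19D10.}

\begin{document}

\begin{abstract}
The cyclotomic trace is the main tool for computing the algebraic $K$-theory of rings. We develop the corresponding method for coalgebras. To every connected coalgebra spectrum $C$ we attach a dualizable category whose compact objects are the finite $C$-comodules, and we prove that its topological Hochschild homology is $\coTHH(C)$. Hence $\coTHH(C)$ is a cyclotomic spectrum. We then show that its topological cyclic homology computes the reduced $K$-theory of this category. Neither finite type nor simple connectivity is assumed. Connectedness is needed: the cyclotomic structure has no natural extension to connective coalgebras.
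\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Trace methods for rings rest on two theorems. Topological Hochschild homology is a \textit{cyclotomic spectrum}, so that the Dennis trace lifts to a map $K\to \TC$. By the theorem of Dundas--Goodwillie--McCarthy \cite{DGM}, the fiber of this map is unchanged by nilpotent extensions of connective ring spectra.

The analogue of Hochschild homology for coalgebras is Doi's \textit{coHochschild homology} \cite{Doi}. Hess--Shipley defined its topological version $\coTHH$ and proposed that it should receive a Dennis trace \cite{HS}. Klanderman--P\'eroux introduced the $K$-theory $G^c(C)$ of finite comodules, constructed a trace $G_0^c(C)\to\coHH_0(C)$, and set out the program of extending trace methods to coalgebras \cite{KP}. Since then, Gerhardt--P\'eroux--Sor\'e have compared these invariants with those of dual algebras \cite{GPS}, and Zha has proved Morita--Takeuchi invariance of $\coTHH$ under connectivity hypotheses \cite{Zha}. In characteristic zero, Huang has constructed higher Dennis traces for categories of comodules over conilpotent curved coalgebras \cite{Huang}.

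In this paper we prove the coalgebraic forms of both theorems above, for all connected coalgebras.

\subsection*{Review of Koszul duality and continuity}
If $C$ is simply connected, finite $C$-comodules are perfect modules over the cobar construction $\Omega C$, and $\coTHH(C)\simeq\THH(\Omega C)$. Versions of this duality appear in \cite{Cam, AF, HS}, and Malkiewich studied its compatibility with cyclotomic structures for finite complexes \cite{Mal}. In this range our theorems amount to Koszul duality combined with \cite{DGM}.

That argument fails once $C$ has cells of dimension one. For a wedge of circles, $\Omega C$ is a ring of noncommutative power series. Its augmentation is not a nilpotent extension, and its $\THH$ is built from uncompleted tensor products, whereas $\coTHH(C)$ is complete. Already for the rational chains on a circle, traces to coHochschild homology do not compute $G^c(C)$ (Example \ref{ex: circle}).

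The same difficulty occurs for commutative adic rings. There Efimov showed that continuous $K$-theory is the $K$-theory of the dualizable category of nuclear modules of Clausen--Scholze \cite{Efi25}, and C\'ordova Fedeli deduced the analogous statement for $\THH$ and $\TC$ \cite{Cor}. Those results concern finitely generated ideals or, more generally, towers satisfying a Mittag-Leffler condition. Our construction is modeled on theirs. The new point is that the cobar construction of a connected coalgebra requires no such hypothesis.

\subsection*{Results}
Fix a connective $\mathbb{E}_\infty$-ring $R$. Let $\Gamma$ be the endomorphism ring of a free $R$-module of countably infinite rank. Let $Q$ be the \textit{Calkin algebra}, the quotient of $\Gamma$ by the endomorphisms of finite rank. Write $\comod_C(S)$ for the category of $C$-comodules in perfect $S$-modules, and set
\[
\Nuc(C)=\ker\big(\mathrm{Ind}\,\comod_C(\Gamma)\longrightarrow \mathrm{Ind}\,\comod_C(Q)\big).
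\]

\begin{thm}[Theorems \ref{thm: nuc} and \ref{thm: agreement}]
Let $C$ be a connected coalgebra in spectra. The category $\Nuc(C)$ is dualizable, its compact objects are the finite $C$-comodules, and there is a natural circle-equivariant equivalence
\[
\THH(\Nuc(C))\simeq\coTHH(C).
\]
In particular, $\coTHH(C)$ is naturally a cyclotomic spectrum.
\end{thm}

The same holds for relative Hochschild homology over $\mathbb{Z}$, over $\mathbb{Q}$, or over a perfect field of positive characteristic. Define $\hG(C)=K(\Nuc(C))$ and $\coTC(C)=\TC(\Nuc(C))$, using Efimov's extension of these invariants to dualizable categories \cite{Efi24}. Over the sphere, $\coTC(C)$ is the topological cyclic homology of $\coTHH(C)$.

\begin{thm}[Theorem \ref{thm: DGM}]
For every map $C\to C'$ of connected $R$-coalgebras, the cyclotomic trace gives a cartesian square
\[
\begin{tikzcd}
\hG(C)\ar{r}\ar{d} & \coTC(C)\ar{d}\\
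\hG(C')\ar{r} & \coTC(C').
\end{tikzcd}
\]
If $C$ is simply connected, then $G^c(C)\to\hG(C)$ is an equivalence.
\end{thm}

The trace itself exists for all coalgebras, and it lifts the colinear Hattori--Stallings rank of \cite{KP} (Example \ref{ex: rank}). As an application, we identify the limit of the Taylor tower of Waldhausen's $A$-theory outside the simply connected range, where it is classically known to converge.

\begin{cor}[Corollary \ref{cor: Taylor}]
For every pointed connected space $Y$ and every prime $p$, there is a natural $p$-adic equivalence $\hG(\Sigma^\infty_+Y)\to\lim_m P_mA(Y)$.
\end{cor}

Since $\THH$ is cyclotomic for all ring spectra, one might expect the same of $\coTHH$. This is false.

\begin{thm}[Theorem \ref{thm: no go}]
For no prime $p$ does the Frobenius $\coTHH\to\coTHH^{tC_p}$ extend naturally from simply connected to connective coaugmented coalgebra spectra.
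\end{thm}

The positive results use the fact that $\Gamma$ and $Q$ are properly infinite. Over such a ring, a convergent infinite sum of tensors of power series can be rewritten as a single tensor (Proposition \ref{prop: tensor}), so that algebraic tensor products are already complete. A bicategorical trace then lets us sum convergent series in $\THH$ (Proposition \ref{prop: THH complete}). This handles wedges of circles, and these generate all connected coalgebras under geometric realizations.

\subsection*{Vista}
When $C$ is not simply connected, we compute $\hG(C)$ and not $G^c(C)$. It would be useful to know when the two agree $p$-adically. This is a noncommutative form of the continuity problem studied in \cite{CMM}. We also do not treat the second $K$-theory $K^c$ of \cite{KP}.

\subsection*{Organization}
Section \ref{sec: comodules} constructs the trace and sets up two reduction principles. Section \ref{sec: infinite} treats products and completions of properly infinite rings, and Section \ref{sec: series} treats power series over them. The main theorems are proved in Section \ref{sec: main}. Section \ref{sec: limits} contains the counterexamples.

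\subsection*{Notation}
All categories are $\infty$-categories.
\begin{enumerate}
\item We write $\otimes=\otimes_R$ and $M^*=\Hom_R(M,R)$. The tensor algebra on $M$ is $T(M)$, and $\bT$ is the circle group.
\item $K$ is nonconnective $K$-theory, $\TC$ is integral topological cyclic homology \cite{NS}, and $\Kinv=\fib(K\to\TC)$. For $R$-linear inputs, $\HH=\THH\otimes_{\THH(R)}R$.
\item For a set $Y$, we write $N[Y]=\bigoplus_YN$. For an $\mathbb{N}$-graded spectrum $N$, we write $\widehat N=\prod_wN_w$ and call $w$ the weight. The functor $N\mapsto\widehat N$ is lax monoidal.
\item The \textit{layers} of a tower $\cdots\to Y_1\to Y_0\to 0$ are the fibers of its maps. If they are $k$-connective, the limit is $k$-connective and surjects onto $\pi_k$ of each stage. Products and sequential limits of uniformly bounded below spectra commute with geometric realizations and with $(-)^{tC_p}$. We use these facts freely.
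\end{enumerate}

\subsection*{General definitions}

\begin{defn}
A \textit{coalgebra} is an $\mathbb{E}_1$-coalgebra in $\Mod_R$. It is \textit{connected} if it is equipped with a coaugmentation $R\to C$ whose cofiber $\overline C$ is $1$-connective, and \textit{simply connected} if $\overline C$ is $2$-connective. Maps of connected coalgebras preserve the coaugmentation. The \textit{coHochschild homology} of $C$ is $\coHH(C)=\Tot C^{\otimes\bullet+1}$, with the $\bT$-action given by the cocyclic structure \cite{BP}. For $R=\bS$ it is denoted $\coTHH(C)$.
\end{defn}

\begin{defn}
For an $R$-algebra $S$, let $\comod_C(S)$ be the category of right $C$-comodules in right $S$-modules whose underlying module is perfect. It is a small $R$-linear stable category, functorial in $C$ and in the $R$-linear category $\Perf(S)$. Its mapping spectra are
\begin{equation}\label{eq: hom}
\Hom_C(V,V')\simeq\Tot\Hom_S(V,V'\otimes C^{\otimes\bullet}).
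\end{equation}
The objects of $\comod_C(R)$ are the \textit{finite comodules}, and $G^c(C)=K(\comod_C(R))$.
\end{defn}

\section{Comodules and their traces}\label{sec: comodules}

We first define the comparison map to coHochschild homology for an arbitrary coalgebra. We then specialize to connected coalgebras and prove the two reduction principles, Lemmas \ref{lem: resolution} and \ref{lem: calculus}.

\subsection{The trace}
A coalgebra is an algebra in the opposite category, and we exploit this as follows. In a larger universe, let $\W=\mathrm{Ind}(\Mod_R^{\mathrm{op}})$ with its induced symmetric monoidal structure. Write $N^\vee\in\W$ for the compact object given by a module $N$. The assignment $P\mapsto(P^*)^\vee$ on perfect modules extends to a fully faithful, colimit-preserving, symmetric monoidal functor $\Mod_R\to\W$, which we omit from the notation. We have
\[
\Hom_\W(N^\vee,N')\simeq N\otimes N'.
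\]
Indeed, this holds for perfect $N'$, and both sides preserve filtered colimits in $N'$.

For a coalgebra $C$, the object $C^\vee$ is an algebra in $\W$. If $V$ is a perfect $S$-module, then $\Hom_S(V,V\otimes N)\simeq\Hom_\W(N^\vee,\End_S(V))$. By the universal property of endomorphism objects \cite[\S4.7.1]{HA}, a $C$-coaction on $V$ is therefore an algebra map $C^\vee\to\End_S(V)$. Together with \eqref{eq: hom}, this identifies $\comod_C(S)$ with the category of perfect $S$-modules with a left $C^\vee$-action.

Regard $C^\vee$ as a category with one object. Evaluation is a $\W$-enriched functor $C^\vee\otimes\comod_C(S)\to\Perf(S)$. Hochschild homology relative to $\W$ is a symmetric monoidal functor to objects with $\bT$-action, compatible with base change \cite{HSS}. We get a map $\HH(C^\vee)\otimes\HH(\comod_C(S))\to\HH(S)$, whose adjoint is a $\bT$-equivariant map
\begin{equation}\label{eq: theta}
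\theta\colon\HH(\comod_C(S))\longrightarrow\Hom_\W(\HH(C^\vee),\HH(S))\simeq\Tot\big(C^{\otimes\bullet+1}\otimes\HH(S)\big).
\end{equation}
It is natural in $C$ and in $\Perf(S)$.

Let $\Gamma=\End_R(R[\mathbb{N}])$. Then $\Perf(\Gamma)$ is the thick subcategory of $\Mod_R$ generated by $R[\mathbb{N}]$, and it contains $\Perf(R)$. The idempotent completed quotient is $\Perf(Q)$ for an algebra $Q$. The fiber $J$ of $\Gamma\to Q$ is, as a right module, $\bigoplus_ie_i\Gamma$, where the $e_i$ are the coordinate projections. Thus $\Gamma$ and $Q$ are connective, $J$ is projective, and $J\otimes_\Gamma Q=0$.

The endofunctor $\Phi=-\otimes R[\mathbb{N}]$ of $\Perf(\Gamma)$ satisfies $\Phi\simeq\mathrm{id}\oplus\Phi$. Hence every localizing invariant $E$ of $R$-linear categories vanishes on $\comod_C(\Gamma)$. Taking $C=R$ gives $E(Q)\simeq\Sigma E(R)$.

\begin{defn}\label{def: hat}
For any coalgebra $C$, set $\widehat E(C)=\Sigma^{-1}E(\comod_C(Q))$. We write $\hG=\widehat K$ and $\coTC=\widehat{\TC}$. Theorem \ref{thm: nuc} shows that this agrees with the definition in the introduction.
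\end{defn}

The composite $\comod_C(R)\to\comod_C(\Gamma)\to\comod_C(Q)$ is zero, which gives a map $E(\comod_C(R))\to\widehat E(C)$. Using \eqref{eq: theta} with $S=Q$, we obtain natural maps
\begin{equation}\label{eq: traces}
G^c(C)\longrightarrow\hG(C)\longrightarrow\coTC(C)\longrightarrow\widehat{\HH}(C)\stackrel{\theta}{\longrightarrow}\coHH(C).
\end{equation}

\begin{ex}\label{ex: rank}
Let $C$ be an ordinary coalgebra over a field and $V$ a comodule with finite basis $(v_i)$. By naturality, the image of $[V]$ under \eqref{eq: traces} can be computed with $S=R$. It is the element of $\coHH_0(C)\subseteq C$ corresponding to $C^\vee\to\End(V)\xrightarrow{\mathrm{tr}}R$, namely $\sum_i\sum_{(v_i)} v_i^*(v_{i(0)})v_{i(1)}$. This is the colinear Hattori--Stallings rank of \cite{KP}.
\end{ex}

\subsection{Connected coalgebras}
Let $C$ be connected and $S$ connective. The coaugmentation makes $S$ a comodule. Its endomorphism algebra is
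\[
\Omega(C;S)=\Tot(C^{\otimes\bullet}\otimes S),
\]
and it comes with algebra maps $S\to\Omega(C;S)\to S$. We write $\Omega C=\Omega(C;R)$. The layers of the $\Tot$ tower are $(\Sigma^{-1}\overline C)^{\otimes n}\otimes S$. They are connective, so $\Omega(C;S)$ is connective and preserves geometric realizations in $C$. The same is true of the target of \eqref{eq: theta}, whose layers are $C\otimes(\Sigma^{-1}\overline C)^{\otimes n}\otimes\HH(S)$.

\begin{lemma}\label{lem: generator}
There is a natural equivalence $\comod_C(S)\simeq\Perf(\Omega(C;S))$. If $C$ is simply connected, then $\Omega C\otimes S\simeq\Omega(C;S)$.
\end{lemma}

\begin{proof}
We show that $S$ generates $\comod_C(S)$ as a thick subcategory. Let $V$ be a comodule whose underlying module has Tor-amplitude in $[0,d]$. The tower for $\Hom_C(S,V)$ in \eqref{eq: hom} has connective layers, so $\pi_0\Hom_C(S,V)\to\pi_0V$ is onto. Choose a comodule map $S^{\oplus r}\to V$ that is onto on $\pi_0$. Its fiber $V'$ has Tor-amplitude in $[0,\max(d-1,0)]$, so by induction we may assume $d=0$. Then $V$ is projective over $S$, and $\Hom_C(V,V')$ is connective by \eqref{eq: hom}. The boundary map $V\to\Sigma V'$ is therefore null, and $V$ is a retract of $S^{\oplus r}$.

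If $C$ is simply connected, the connectivity of the layers tends to infinity, so $\Tot$ commutes with $-\otimes S$.
\end{proof}

\begin{ex}\label{ex: free}
For a module $M$, let $C_M=\mathrm{Bar}\,T(M)\simeq R\oplus\Sigma M$, graded with $M$ in weight one. The weight $w$ part of the normalized cobar complex is $(\Sigma M)^{\otimes w}\otimes S$, placed in cosimplicial degree $w$, and the product is concatenation. Each cosimplicial degree involves finitely many weights. Hence $\Omega(C_M;S)$ is the completed tensor algebra $\widehat B=\prod_wM^{\otimes w}\otimes S$, where $B=T(M)\otimes S$. If $M=R[X]$ for a set $X$, we denote it by $S\ps$.
\end{ex}

\begin{lemma}\label{lem: resolution}
A class of connected coalgebras that is closed under geometric realizations and contains $C_{R[X]}$ for every set $X$ contains all connected coalgebras.
\end{lemma}

\begin{proof}
The adjunction between bar and cobar constructions \cite[\S5.2.2]{HA} restricts to one between connective augmented algebras and connected coalgebras. The right adjoint has underlying module $\Omega C$, so it preserves geometric realizations. It is also conservative. Indeed, suppose that the cofiber $N$ of $C\to C'$ has lowest nonzero homotopy group $\pi_mN$. The cofiber of $\Omega C\to\Omega C'$ is the limit of a tower with $(m-1)$-connective layers whose first nonzero stage is $\Sigma^{-1}N$, so it is nonzero.

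By the Barr--Beck--Lurie theorem, every connected coalgebra is a geometric realization of bar constructions. Finally, $\mathrm{Bar}$ preserves colimits, and the algebras $T(R[X])$ generate connective augmented algebras under geometric realizations.
\end{proof}

\subsection{Convergent functors}
Let $\mathcal M$ be the category of connected coalgebras, or the category of $r$-tuples of $a$-connective modules for fixed $r$ and $a\le 0$. An object has \textit{level $\geq k$} if $\Sigma^{-1}\overline C$, respectively each of the modules, is $k$-connective. A functor on $\mathcal M$ is \textit{polynomial} if it is $m$-excisive for some $m$.

Recall from \cite{Goo03} that $P_mF=\colim_jT_m^jF$, where $T_mF(M)$ is the limit over a punctured $(m+1)$-cube of values of $F$ on wedges of copies of $\Sigma M$. Suspension raises the level. Thus the tower $(P_mF)$ depends functorially only on the restriction of $F$ to objects of level $\geq1$.

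\begin{defn}
A functor $F$ from $\mathcal M$ to spectra is \textit{convergent} if it is the limit of a tower of polynomial functors $F_n$ such that $\fib(F\to F_n)$ is $(nk-1)$-connective on objects of level $\geq k$, for all $k\geq1$.
\end{defn}

For example, the target of \eqref{eq: theta} is convergent in $C$, with $F_n=\Tot_{n-1}$. Ayala--Francis relate towers of this kind to Taylor towers in much greater generality \cite{AF}.

\begin{lemma}\label{lem: calculus}
If $F$ is convergent, then $F\simeq\lim_mP_mF$. Consequently, a map of convergent functors is an equivalence if it is one on objects of level $\geq1$.
\end{lemma}

\begin{proof}
Let $Z=\fib(F\to F_n)$. On an object of level $\geq k$, the spectrum $T_m^jZ$ is $(n(k+j)-1-mj)$-connective for large $j$. So $P_mF\simeq P_mF_n$ when $n>m$. Also $F_n\simeq P_mF_n$ when $m$ is large compared with $n$. Hence $F\simeq\lim_n\lim_mP_mF_n\simeq\lim_mP_mF$.
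\end{proof}

\section{Properly infinite rings}\label{sec: infinite}

This section recalls how the invariants behave on products and deduces a rigidity statement for $\Kinv$.

\begin{defn}
A ring spectrum $A$ is \textit{properly infinite} if there are $s_0,s_1,t_0,t_1\in\pi_0A$ with $t_is_j=\delta_{ij}$.
\end{defn}

The elements $s_1^ns_0$ and $t_0t_1^n$ then form infinite families with the same relations. Thus every finitely generated projective $A$-module is a retract of $A$. The ring $\Gamma$ is properly infinite, and so is any ring that receives a map from a properly infinite ring. This applies to $Q$, and to $\Omega(C;S)$ when $S$ is properly infinite.

The next result is due to Carlsson for $K$ and to C\'ordova Fedeli for $\THH$ and $\TC$ \cite{Car, Cor}. See also \cite[Proposition 7.19]{Efi25}. We indicate the deduction because we need coefficients.

\begin{prop}\label{prop: products}
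Let $(A_i)$ be a family of connective properly infinite ring spectra, and let $\Pi=\prod_iA_i$.
\begin{enumerate}
\item If the $A_i$ are discrete, then $K(\Pi)\simeq\prod_iK(A_i)$.
\item For connective $A_i$-bimodules $N_i$, we have $\THH(\Pi;\prod_iN_i)\simeq\prod_i\THH(A_i;N_i)$.
\item We have $\TC(\Pi)\simeq\prod_i\TC(A_i)$.
\end{enumerate}
\end{prop}

\begin{proof}
A finitely generated projective $A_i$-module is given by an idempotent of $\pi_0A_i$. So the category of such modules over $\Pi$ is the product of those over the $A_i$. Nonconnective $K$-theory commutes with products of exact categories \cite[Theorem 1.2]{KW}, and (1) follows.

Next, for connective right modules $P_i$ and left modules $P_i'$,
\begin{equation}\label{eq: product tensor}
\textstyle\big(\prod_iP_i\big)\otimes_\Pi\big(\prod_iP_i'\big)\simeq\prod_i(P_i\otimes_{A_i}P_i').
\end{equation}
This is clear if each $P_i$ is a retract of $A_i$. It follows for free $P_i$ because products distribute over filtered colimits, and then in general by simplicial resolution.

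For (2), first suppose that the $A_i$ and $N_i$ are discrete. By \cite{DM}, there is a natural isomorphism between $\pi_q\THH(A;N)$ and the relative group $\widetilde K_{q+m+1}(A\oplus\Sigma^mN)$, for $m$ large in terms of $q$ alone. Model $\Sigma^mN$ by the simplicial bimodule $N\otimes_{\mathbb{Z}}\widetilde{\mathbb{Z}}[S^m]$, which is a finite sum of copies of $N$ in each degree. Relative $K$-theory of a square-zero extension can be computed degreewise \cite[I.2]{Goo86}. So this case follows from (1).

Both sides of (2) are exact in $(N_i)$ and preserve connectivity. By Postnikov towers, (2) holds for a given family $(A_i)$ once it holds for discrete $N_i$. In particular it holds whenever the $A_i$ are discrete. For general $A_i$ and discrete $N_i$, we conclude from \eqref{eq: product tensor} and the equivalence $\THH(A;N)\simeq\THH(\pi_0A;N\otimes_A\pi_0A)$.

Statement (3) follows from (2) and the formula $\TC(Y)=\fib\big(Y^{h\bT}\to\prod_p(Y^{tC_p})^{h\bT}\big)$ of \cite{NS}.
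\end{proof}

By \cite{DGM}, we have $\Kinv(A)\simeq\Kinv(\pi_0A)$ for connective $A$. It follows that $\Kinv$ is invariant under quotients by nilpotent ideals and satisfies excision \cite[\S3]{LT}. Thus, for an ideal $I$ in a discrete ring $A$, the spectrum $\Kinv(I)=\fib(\Kinv(A)\to\Kinv(A/I))$ is a functor of the nonunital ring $I$. The following is an Eilenberg swindle of a kind familiar from operator algebras.

\begin{prop}\label{prop: rigidity}
Let $A$ be a discrete properly infinite ring with ideals $I_1\supseteq I_2\supseteq\cdots$ such that $A\cong\lim_nA/I_n$ and each $I_1/I_n$ is nilpotent. Then $\Kinv(I_1)=0$.
\end{prop}

\begin{proof}
Put $E=\pi_q\Kinv$. Since $E$ preserves finite products, a sum of two orthogonal homomorphisms induces the sum of the induced maps. If $s,t\in A$ and $ts=1$, then $a\mapsto sat$ induces the identity on $E(I_1)$. Indeed, the corner inclusion $I_1\to M_2(I_1)$ is an $E$-isomorphism, and $\mathrm{diag}(sat,0)=u\,\mathrm{diag}(a,0)\,u^{-1}$ for
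\[
u=\begin{pmatrix}s&1-st\\0&t\end{pmatrix},\qquad u^{-1}=\begin{pmatrix}t&0\\1-st&s\end{pmatrix}.
\]

By completeness, there is a homomorphism
\[
\sigma\colon\prod_{n\geq1}I_n\longrightarrow I_1,\qquad\sigma(a)=\sum_{n\geq1}s_1^{n-1}s_0\,a_n\,t_0t_1^{n-1}.
\]
Let $\tau(a_1,a_2,\dots)=(a_2,a_3,\dots)$. Then $\sigma(a)=s_0a_1t_0+s_1\sigma(\tau a)t_1$, so $\sigma_*=\mathrm{pr}_{1*}+\sigma_*\tau_*$.

Proposition \ref{prop: products}, applied to $\prod_nA$ and $\prod_nA/I_n$, gives $E(\prod_nI_n)\cong\prod_nE(I_n)$. The maps $E(I_{n+1})\to E(I_n)$ are isomorphisms by nilpotent invariance. Hence any $x\in E(I_1)$ is the first entry of a sequence $\xi$ with $\tau_*\xi=\xi$. We get $\sigma_*\xi=x+\sigma_*\xi$, so $x=0$.
\end{proof}

\section{Noncommutative power series}\label{sec: series}

Here we prove that tensor products and $\THH$ of power series are automatically complete. Throughout, $S$ is a connective properly infinite $R$-algebra and $X$ is a set of any cardinality. Put
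\[
B=T(R[X])\otimes S,\qquad A=\widehat B=S\ps,\qquad I_n=\widehat{B_{\geq n}}.
\]
For a right or left $S$-module $N$, the product $N\ps=\prod_wN[X^w]$ is a right or left $A$-module.

The first result plays the role that Cohen factorization plays in the work of Suslin--Wodzicki \cite{SW}. The idea is to cut every word of a series near its middle, so that both halves still converge.

\begin{prop}\label{prop: tensor}
For a projective right $S$-module $P$ and any left $S$-module $N$, multiplication gives an equivalence
\[
P\ps\otimes_AN\ps\stackrel{\simeq}{\longrightarrow}(P\otimes_SN)\ps.
\]
\end{prop}

\begin{proof}
By passing to retracts we may assume $P=S[Y]$. Put $H=P\ps$. Suppose first that $S$ and $N$ are discrete. We show that $H$ is flat and that the underived multiplication map is bijective.

A \textit{word} of length $w$ is an expression $yx_1\cdots x_w$ with $y\in Y$ and $x_i\in X$. Its \textit{prefixes} are the words $yx_1\cdots x_j$ with $0\leq j\leq w$. Call a set of words \textit{sparse} if it contains finitely many words of each length. An element of $N[Y]\ps$ is a formal sum of words, with coefficients in $N$ and sparse support.

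Fix a sparse set $Z$. Call a word $u$ \textit{ripe} if it is a prefix of a word of $Z$ of length at most $2|u|$. Let $U$ be the set of ripe words with no ripe proper prefix. The following hold.
\begin{enumerate}
\item A word has at most one prefix in $U$. A word of $Z$ has exactly one, because it is itself ripe.
\item The set $U$ is sparse, because $Z$ has finitely many words of length at most $2w$.
\item If $u\in U$ and $uv\in Z$, then $|v|\geq|u|-1$. This is trivial if $|u|=0$. Otherwise the prefix of $u$ of length $|u|-1$ is not ripe, so $|uv|>2|u|-2$.
\end{enumerate}
Let $Z'$ be the set of words $uv$ with $u\in U$ and $|v|\geq|u|-1$. It contains $Z$ and is closed under appending letters. As $U$ is countable, we can choose $s_u,t_u\in S$ with $t_us_{u'}=\delta_{uu'}$. For $z=\sum z_{uv}\,uv\in N[Y]\ps$ supported in $Z'$, define
\[
b=\sum_{u\in U}t_u\,u\in H,\qquad r(z)=\sum_{u,v}s_uz_{uv}\,v\in N\ps.
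\]
The first series is allowed by (2). The second is allowed because the terms with $|v|=w$ come from words of length at most $2w+1$. By (1) and the relations on $s_u$ and $t_u$, we have
\[
b\cdot r(z)=z,\qquad r(hn)=r(h)\,n
\]
for all $n\in N\ps$ and all $h\in H$ supported in $Z'$.

Taking $Z$ to be the support of $z$ shows that multiplication is onto. Given finitely many $h_j\in H$, take $Z$ to be the union of their supports. Then $\sum_jh_j\otimes n_j=b\otimes r(\sum_jh_jn_j)$, which proves injectivity. If $\sum_jh_ja_j=0$ with $a_j\in A$, then $h_j=b\,r(h_j)$ and $\sum_jr(h_j)a_j=0$. So $H$ is flat by the equational criterion.

In general, apply the discrete case to the $\pi_0S$-modules $\pi_qS$. It shows that $\pi_0H$ is flat over $\pi_0A$ and that $\pi_0H\otimes_{\pi_0A}\pi_qA\cong\pi_qH$. Thus $H$ is a flat $A$-module, and $\pi_q(H\otimes_AN\ps)\cong\pi_0H\otimes_{\pi_0A}(\pi_qN)\ps$. The discrete case for $\pi_qN$ finishes the proof.
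\end{proof}

\begin{prop}\label{prop: THH complete}
We have $\lim_n\THH(A;I_n)=0$.
\end{prop}

\begin{proof}
Fix $q$, put $G_n=\pi_q\THH(A;I_n)$, and write $\iota$ for the transition maps. We construct infinite sums in this tower, using the cyclic invariance of $\THH$ as in Ponto's bicategorical trace \cite{Pon}.

Let $\Lambda$ be a countable set and $\Pi=A^\Lambda$. This ring is the completion of the weightwise product $B^\Lambda$, which acts on the $i$-th summand of $B[\Lambda]$ through the $i$-th projection. Regard the completion of $B[\Lambda]$ as a $(\Pi,A)$-bimodule $H$ of columns and as an $(A,\Pi)$-bimodule $H'$ of rows. Since $B[\Lambda]\otimes_{B^\Lambda}B[\Lambda]\simeq B[\Lambda]$, the fold map to $B$ induces a map of $A$-bimodules $H'\otimes_\Pi H\to A$.

As a right or left module, $I_m$ is $S[X^m]\ps$. Applying Proposition \ref{prop: tensor} twice identifies $H\otimes_AI_m\otimes_AH'$ with the completion of the bimodule of matrices $B_{\geq m}[\Lambda\times\Lambda]$. Let $\nu\colon\Lambda\to\mathbb{Z}_{\geq m}$ be a function with finite fibers. Then $\prod_iI_{\nu(i)}$ is the completion of $\bigoplus_iB_{\geq\nu(i)}$, so it maps to these matrices along the diagonal. With Proposition \ref{prop: products}(2), we obtain
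\begin{align*}
\textstyle\prod_i\THH(A;I_{\nu(i)})&\textstyle\simeq\THH\big(\Pi;\prod_iI_{\nu(i)}\big)\longrightarrow\THH(\Pi;H\otimes_AI_m\otimes_AH')\\
&\simeq\THH(A;I_m\otimes_AH'\otimes_\Pi H)\longrightarrow\THH(A;I_m).
\end{align*}
Denote the induced homomorphism $\prod_iG_{\nu(i)}\to G_m$ by $(x_i)\mapsto\sum_ix_i$.

By naturality, this sum is invariant under bijections of index sets and commutes with $\iota$ when $m$ or $\nu$ is lowered. For a singleton it is $\iota$. It is additive for a partition $\Lambda=\Lambda'\sqcup\Lambda''$, because $\Pi$, $H$ and $H'$ split accordingly.

These properties show that the endomorphism $(x_n)\mapsto(x_n-\iota x_{n+1})$ of $\prod_nG_n$ has the two-sided inverse $(x_n)\mapsto(\sum_{i\geq n}x_i)_n$. Hence $\lim G_n=\lim^1G_n=0$ for every $q$.
\end{proof}

\begin{cor}\label{cor: THH free}
Let $M$ be any connective $R$-module, $B=T(M)\otimes S$, $A=\widehat B$ and $I_n=\widehat{B_{\geq n}}$. The natural maps
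\[
\THH(A)\longrightarrow\lim_n\THH(A;A/I_n)\qquad\text{and}\qquad\THH(B;B/B_{\geq n})\longrightarrow\THH(A;A/I_n)
\]
are equivalences.
\end{cor}

\begin{proof}
All terms preserve geometric realizations in $M$, so we may take $M=R[X]$. The first claim is then Proposition \ref{prop: THH complete}. Proposition \ref{prop: tensor} gives $I_1\otimes_AI_1\simeq I_2$, so $I_1\otimes_AS\simeq I_1/I_2\simeq B_{\geq1}\otimes_BS$. Thus $S\otimes_BS\simeq S\otimes_AS$. For an $S$-bimodule $N$ we have $\THH(A;N)\simeq\THH(S;N\otimes_S(S\otimes_AS))$, and likewise for $B$. The second claim follows, since $A/I_n$ is a finite extension of $S$-bimodules.
\end{proof}

\section{The cyclotomic trace for connected coalgebras}\label{sec: main}

We now combine the previous sections to prove the main results.

\begin{thm}\label{thm: nuc}
Let $C$ be a connected coalgebra. The category $\Nuc(C)$ is dualizable, its compact objects form $\comod_C(R)$, and $E(\Nuc(C))\simeq\widehat E(C)$ for every localizing invariant $E$. If $C$ is simply connected, then $\Nuc(C)\simeq\mathrm{Ind}\,\comod_C(R)$.
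\end{thm}

\begin{proof}
Put $A_\Gamma=\Omega(C;\Gamma)$ and $A_Q=\Omega(C;Q)$. By Lemma \ref{lem: generator}, $\Nuc(C)$ is the kernel of base change along $A_\Gamma\to A_Q$. We claim that $A_Q\otimes_{A_\Gamma}A_Q\simeq A_Q$. By Lemma \ref{lem: resolution}, it is enough to treat $C=C_{R[X]}$. There the claim follows from Proposition \ref{prop: tensor} with $S=\Gamma$, which gives
\[
J\ps\otimes_{\Gamma\ps}Q\ps\simeq(J\otimes_\Gamma Q)\ps=0.
\]

So base change is a localization whose right adjoint preserves colimits. The inclusion of its kernel then also has a colimit-preserving right adjoint. Hence $\Nuc(C)$ is dualizable, and by \cite{Efi24}
\[
E(\Nuc(C))\simeq\fib\big(E(A_\Gamma)\to E(A_Q)\big)\simeq\widehat E(C).
\]
The inclusion preserves and reflects compact objects. These are therefore the objects of $\comod_C(\Gamma)$ whose underlying module vanishes in $\Perf(Q)$, that is, lies in $\Perf(R)$.

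If $C$ is simply connected, the map $A_\Gamma\to A_Q$ is $\Omega C\otimes\Gamma\to\Omega C\otimes Q$, and the kernel is $\Mod_{\Omega C}$.
\end{proof}

The hypothesis on $R$ in the next theorem holds for $\bS$, $\mathbb{Z}$, $\mathbb{Q}$ and perfect fields of positive characteristic; compare \cite[\S7]{Efi25}. It is only used to pass from $\THH$ to $\HH$.

\begin{thm}\label{thm: agreement}
Suppose that $R$ is almost perfect over $\THH(R)$. For every connected coalgebra $C$ and every connective properly infinite $R$-algebra $S$, the map $\theta$ of \eqref{eq: theta} is an equivalence. In particular, taking $S=Q$ gives a natural $\bT$-equivariant equivalence
\[
\HH(\Nuc(C))\simeq\coHH(C).
\]
\end{thm}

\begin{proof}
The source of $\theta$ is $\HH(\Omega(C;S))$. Source and target preserve geometric realizations in $C$. By Lemma \ref{lem: resolution}, it is enough to treat $C=C_M$ for connective $M$.

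\textit{Reduction to $1$-connective $M$.} Tensoring with an almost perfect module commutes with sequential limits of connective modules. So Corollary \ref{cor: THH free} holds with $\HH$ in place of $\THH$, and
\[
\HH(\Omega(C_M;S))\simeq\lim_n\HH(B;B/B_{\geq n}),\qquad B=T(M)\otimes S.
\]
The $n$-th term is a finite extension of the functors $M^{\otimes w}\otimes C_M\otimes\HH(S)$, so it is polynomial in $M$. The fiber of the map to it is $\HH(\widehat B;I_n)$, which is $nk$-connective when $M$ is $k$-connective. Thus the source of $\theta$ is a convergent functor of $M$, and so is the target. By Lemma \ref{lem: calculus}, we may assume that $M$ is $1$-connective.

\textit{Reduction to $S=R$ and perfect $M$.} Now the connectivity of the layers in both $\Tot$ towers tends to infinity. So $\theta$ is obtained from the map for $S=R$ by tensoring with $\HH(S)$, and both sides preserve filtered colimits in $M$.

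\textit{The remaining case.} This is classical Koszul duality. The algebra $D=C_M^\vee$ is the linear dual of $C_M$. Write $V$ for the $D$-module $R$, so that $B=T(M)=\End_D(V)$. The map $\theta$ is adjoint to the pairing $\HH(B)\otimes\HH(D)\to R$ induced by $B\otimes D\to\End(V)=R$.

For a $B$-bimodule $N$, let $N^!$ be the $D$-bimodule of $B$-bimodule maps $N\to\End(V)$. Evaluation $N\otimes N^!\to\End(V)$ induces a map
\[
\theta_N\colon\HH(B;N)\longrightarrow\HH(D;N^!)^*
\]
of exact functors of $N$. For the free bimodule $N=B\otimes B$ we have $N^!=V\otimes V^*$, and $\theta_N$ is the action map $B\to(V^*\otimes_DV)^*=\End_D(V)$. This is an equivalence. The bimodule $B$ is the cofiber of $B\otimes M\otimes B\to B\otimes B$, so it is perfect and $\theta_B$ is an equivalence too.

It remains to see that $D\to B^!=\End_B(V)$ is an equivalence, for then $\theta=\theta_B$. The functor $\Hom_D(-,V)$ to $B$-modules is fully faithful on the thick subcategory generated by $V$. This subcategory contains $D$, which is an extension of $V$ by $\Sigma^{-1}M^*\otimes V$. The functor sends $D$ to $V$, and the claim follows.
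\end{proof}

\begin{thm}\label{thm: DGM}
Let $R$ be any connective $\mathbb{E}_\infty$-ring and $C$ a connected coalgebra. The counit induces an equivalence
\[
\fib\big(\hG(C)\to\coTC(C)\big)\simeq\Kinv(R).
\]
Hence the trace $\hG\to\coTC$ takes every map of connected coalgebras to a cartesian square. If $C$ is simply connected, then $G^c(C)\simeq\hG(C)$.
\end{thm}

\begin{proof}
The last statement follows from Theorem \ref{thm: nuc}. Let $A=\Omega(C;Q)$. We must show that $\Kinv(A)\simeq\Kinv(Q)$.

Let $I=\fib(A\to Q)$, and let $I^n$ be its $n$-th tensor power over $A$. The functor $C\mapsto\lim_nI^n$ preserves geometric realizations. For $C=C_{R[X]}$, Proposition \ref{prop: tensor} gives $I^n\simeq I_n$, so the limit vanishes. By Lemma \ref{lem: resolution} it vanishes for all $C$. Thus $A\simeq\lim_nA/I^n$ as $A$-modules.

Put $\mathfrak a=\ker(\pi_0A\to\pi_0Q)$. Then $\pi_0(A/I^n)=\pi_0A/\mathfrak a^n$, and the Milnor sequence reads
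\[
0\longrightarrow{\lim_n}^1\,\pi_1(A/I^n)\longrightarrow\pi_0A\longrightarrow\lim_n\pi_0A/\mathfrak a^n\longrightarrow0.
\]
Its first term is the ideal $\mathfrak b=\bigcap_n\mathfrak a^n$. The left module $A/I^n$ is an extension of the $n$ left $Q$-modules $Q\otimes_AI^j$ with $0\leq j<n$, so $\mathfrak a^n$ annihilates its homotopy groups. Therefore $\mathfrak b$ annihilates the $\lim^1$ term, which means that $\mathfrak b^2=0$.

The ring $\pi_0A/\mathfrak b$ is properly infinite and $\mathfrak a$-adically complete. By \cite{DGM} and Proposition \ref{prop: rigidity},
\[
\Kinv(A)\simeq\Kinv(\pi_0A/\mathfrak b)\simeq\Kinv(\pi_0Q)\simeq\Kinv(Q).\qedhere
\]
\end{proof}

The next corollary shows that the cyclotomic structure and the $p$-completion of $\hG$ are forced by the simply connected case. In particular they do not depend on our use of the Calkin algebra.

\begin{cor}\label{cor: Taylor}
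Let $R=\bS$.
\begin{enumerate}
\item A lift of $\coTHH$ to a functor from connected coalgebras to cyclotomic spectra is determined, up to equivalence, by its restriction to simply connected coalgebras.
\item For every connected $C$ and every prime $p$, there is a natural $p$-adic equivalence $\hG(C)\to\lim_mP_mG^c(C)$. For $C=\Sigma^\infty_+Y$, the target is $\lim_mP_mA(Y)$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\mathcal T$ be a lift. The forgetful functor from cyclotomic spectra is exact and preserves colimits, so it commutes with $P_m$. Put $L=\Sigma^{-1}\overline C$. The layers of the $\Tot$ tower are $L^{\otimes j}\oplus\Sigma L^{\otimes j+1}$, and $P_m$ retains exactly the tensor powers of degree at most $m$. So $P_m\mathcal T$ is connective, and $\fib(\mathcal T\to P_m\mathcal T)$ is $(m+1)k$-connective on objects of level $\geq k$. Limits of towers of connective cyclotomic spectra are computed on underlying spectra. Lemma \ref{lem: calculus} therefore gives $\mathcal T\simeq\lim_mP_m\mathcal T$, and (1) follows.

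The functor $\TC/p$ preserves limits and lowers connectivity by at most one \cite[\S2]{CMM}. Hence $\coTC/p$ is convergent, with tower $\TC(P_m\mathcal T)/p$ for $\mathcal T=\widehat{\THH}$. By Theorem \ref{thm: DGM}, it differs from $\hG/p$ by a constant functor. So $\hG/p\simeq\lim_mP_m\hG/p$. Moreover $P_m\hG\simeq P_mG^c$, since the two functors agree on simply connected coalgebras.

Finally, $\Sigma^\infty_+$ preserves finite colimits as a functor from pointed connected spaces to connected coalgebras, so precomposition with it commutes with $P_m$. For simply connected $Y$ we have $\Omega(\Sigma^\infty_+Y)\simeq\Sigma^\infty_+\Omega Y$ \cite{HS}. Hence $G^c(\Sigma^\infty_+Y)\simeq A(Y)$ by Lemma \ref{lem: generator}.
\end{proof}

\section{Limits of the theory}\label{sec: limits}

We show that Theorem \ref{thm: DGM} fails with $G^c$ in place of $\hG$, and that the cyclotomic structure does not extend to connective coalgebras.

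\begin{ex}\label{ex: circle}
Let $R=\mathbb{Q}$ and $C=C_{\mathbb{Q}}$, the rational chains on a circle. Then $G^c(C)=K(\mathbb{Q}[[t]])$ by Lemma \ref{lem: generator}. The mixed complex $\coHH(C)$ is $\mathbb{Q}[[t]]\oplus\mathbb{Q}[[t]]\,dt$ with the de Rham differential. It is rational, so $\coTC(C)=\coHH(C)^{h\bT}$. Thus the reduced parts of $\coTC(C)$ and $\hG(C)$ are concentrated in degree one. On the other hand, $e^t$ and $e^{t^2}$ are algebraically independent. So the reduced class $\{e^t,e^{t^2}\}\in K_2(\mathbb{Q}[[t]])$ has nonzero image in $\Omega^2_{\mathbb{Q}((t))/\mathbb{Q}}$ under $d\log$.
\end{ex}

\begin{thm}\label{thm: no go}
Let $p$ be a prime. There is no natural transformation $\varphi\colon\coTHH\to\coTHH^{tC_p}$ on connective coaugmented coalgebra spectra that restricts to the cyclotomic Frobenius on simply connected ones.
\end{thm}

\begin{proof}
Let $\rho$ be the reduced real regular representation of $C_p$. For any spectrum $Y$ with $C_p$-action, we have $Y^{tC_p}\simeq\colim_N(\bS^{N\rho}\otimes Y)^{hC_p}$. The \textit{order} of a class in $\pi_0Y^{tC_p}$ is the least $N\geq0$ such that it comes from the $N$-th term. It is finite, and equivariant maps do not increase it. A nonzero class in $\pi_0(\mathbb{F}_p\otimes\bS^{-n\rho})^{tC_p}$ has order at least $n$, because the earlier terms are concentrated in negative degrees. Assuming that $\varphi$ exists, we construct a class of infinite order.

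\textit{Step 1: one component of $\varphi$ is forced.} For a tuple $M=(M_i)$ of $(-1)$-connective spectra, let $C(M)=\bigotimes_iC_{M_i}$, a connective coalgebra. Define
\[
F(M)=\coTHH(C(M)),\qquad L(M)=\bigotimes_i(\bT_+\otimes M_i),\qquad L'(M)=\bigotimes_i(\bT_+\otimes_{C_p}M_i^{\otimes p}).
\]
The functor $F$ is convergent, and $L$ and $L'$ are polynomial. Let
\[
\psi_i\colon\bT_+\otimes M_i\longrightarrow(\bT_+\otimes_{C_p}M_i^{\otimes p})^{tC_p}\simeq(\bT/C_p)_+\otimes(M_i^{\otimes p})^{tC_p}
\]
be the map induced from the Tate diagonal, and let $\psi\colon L\to(L')^{tC_p}$ be the product of the $\psi_i$.

Suppose that all $M_i$ are $1$-connective. Then $\Omega C(M)\simeq\bigotimes_iT(M_i)$, so $F(M)\simeq\bigotimes_i\THH(T(M_i))$ as cyclotomic spectra. Its summands of weights $(1,\dots,1)$ and $(p,\dots,p)$ are $L(M)$ and $L'(M)$. By the construction of the Frobenius \cite[III.2]{NS}, the composite
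\begin{equation}\label{eq: component}
L\longrightarrow F\stackrel{\varphi}{\longrightarrow}F^{tC_p}\longrightarrow(L')^{tC_p}
\end{equation}
is $\psi$. Applying $\lim_mP_m$ and Lemma \ref{lem: calculus} extends the equivariant maps $L\to F\to L'$ to all tuples. Then \eqref{eq: component} and $\psi$ are maps of polynomial functors that agree in level $\geq1$, so they agree everywhere.

\textit{Step 2: classes of large order.} For $n\geq1$, let $M$ consist of $n$ copies of $\bS^{-1}$ and $n$ copies of $\bS$, and put $C^{(n)}=C(M)$. Choose $\xi\in\pi_0(\bT_+\otimes\bS^{-1})$ of degree one on the top cell, and let $z\in\pi_0(\bT_+\otimes\bS)$ be the bottom cell. Let $\omega_n\in\pi_0\coTHH(C^{(n)})$ be the image of $\xi^{\otimes n}\otimes z^{\otimes n}\in\pi_0L(M)$.

Collapsing to the top cell and projecting $\bT/C_p$ to a point give $C_p$-equivariant maps
\[
\bT_+\otimes_{C_p}\bS^{-1-\rho}\longrightarrow\bS^{-\rho},\qquad\bT_+\otimes_{C_p}\bS\longrightarrow\bS.
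\]
The first sends $\psi_i(\xi)$ to the suspended Tate diagonal of $\bS^{-1}$, up to a unit. The second sends $\psi_i(z)$ to $1$. The Tate diagonal is lax monoidal and $\bS^{-1}$ is invertible, so both classes are units in the Tate cohomology ring of $C_p$ with coefficients in $\mathbb{F}_p$. Thus $\varphi(\omega_n)$ maps to a nonzero class in $\pi_0(\mathbb{F}_p\otimes\bS^{-n\rho})^{tC_p}$. It has order at least $n$.

\textit{Step 3: the classes can be summed.} The functor $L$ vanishes when any variable is zero. So $L\to F\to\Tot_{n-1}$ factors through the total fiber of the cube obtained from $\Tot_{n-1}$ by setting variables equal to zero. This total fiber is a finite extension of spectra $\Sigma^{-j}\bigotimes_i(\Sigma M_i)^{\otimes w_i}$ with $j<n$ and all $w_i\geq1$. For the tuple of Step 2 these are $1$-connective. Hence $\omega_n$ lifts to $\Phi^n(C^{(n)})$, where $\Phi^n=\fib(\coTHH\to\Tot_{n-1})$.

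For every coalgebra we have $\lim_n\Phi^n=0$, so the identity minus the shift is invertible on $\prod_{n\geq1}\pi_0\Phi^n$. The first coordinate of its inverse gives a natural map $\prod_{n\geq1}\pi_0\Phi^n\to\pi_0\coTHH$ that extends finite sums. Let $C$ be the coproduct of the $C^{(n)}$ in coaugmented coalgebras, and form $\omega=\sum_n\omega_n\in\pi_0\coTHH(C)$. Since $\Phi^j(\bS)=0$ for $j\geq1$, the retraction $C\to C^{(n)}$ sends $\omega$ to $\omega_n$. By naturality, $\varphi(\omega)$ has order at least $n$ for every $n$, which is impossible.
\end{proof}

\begin{thebibliography}{CMM21}

\bibitem[AF19]{AF} D.~Ayala and J.~Francis. Poincar\'e/Koszul duality. \emph{Comm. Math. Phys.} 365, 2019.

\bibitem[BP23]{BP} H.~\"O.~Bay{\i}nd{\i}r and M.~P\'eroux. Spanier--Whitehead duality for topological coHochschild homology. \emph{J. Lond. Math. Soc.} 107, 2023.

\bibitem[Cam14]{Cam} J.~A.~Campbell. Derived Koszul duality and topological Hochschild homology. arXiv:1401.5147.

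\bibitem[Car95]{Car} G.~Carlsson. On the algebraic $K$-theory of infinite product categories. \emph{$K$-Theory} 9, 1995.

\bibitem[CMM21]{CMM} D.~Clausen, A.~Mathew, and M.~Morrow. $K$-theory and topological cyclic homology of henselian pairs. \emph{J. Amer. Math. Soc.} 34, 2021.

\bibitem[Cor23]{Cor} A.~C\'ordova Fedeli. \emph{Topological Hochschild homology of adic rings}. PhD thesis, University of Copenhagen, 2023.

\bibitem[DGM13]{DGM} B.~I.~Dundas, T.~G.~Goodwillie, and R.~McCarthy. \emph{The local structure of algebraic $K$-theory}. Springer, 2013.

\bibitem[DM94]{DM} B.~I.~Dundas and R.~McCarthy. Stable $K$-theory and topological Hochschild homology. \emph{Ann. of Math.} 140, 1994.

\bibitem[Doi81]{Doi} Y.~Doi. Homological coalgebra. \emph{J. Math. Soc. Japan} 33, 1981.

\bibitem[Efi24]{Efi24} A.~I.~Efimov. $K$-theory and localizing invariants of large categories. arXiv:2405.12169.

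\bibitem[Efi25]{Efi25} A.~I.~Efimov. Localizing invariants of inverse limits. arXiv:2502.04123.

\bibitem[Goo86]{Goo86} T.~G.~Goodwillie. Relative algebraic $K$-theory and cyclic homology. \emph{Ann. of Math.} 124, 1986.

\bibitem[Goo03]{Goo03} T.~G.~Goodwillie. Calculus III: Taylor series. \emph{Geom. Topol.} 7, 2003.

\bibitem[GPS25]{GPS} T.~Gerhardt, M.~P\'eroux, and W.~H.~B.~Sor\'e. Coalgebraic $K$-theory. arXiv:2503.04897.

\bibitem[HS21]{HS} K.~Hess and B.~Shipley. Invariance properties of coHochschild homology. \emph{J. Pure Appl. Algebra} 225, 2021.

\bibitem[HSS17]{HSS} M.~Hoyois, S.~Scherotzke, and N.~Sibilla. Higher traces, noncommutative motives, and the categorified Chern character. \emph{Adv. Math.} 309, 2017.

\bibitem[Hua26]{Huang} M.~Huang. An explicit Dennis trace and its compatibility with Koszul duality. arXiv:2610.25485.

\bibitem[KP23]{KP} S.~Klanderman and M.~P\'eroux. Trace methods for coHochschild homology. arXiv:2301.11346.

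\bibitem[KW20]{KW} D.~Kasprowski and C.~Winges. Shortening binary complexes and commutativity of $K$-theory with infinite products. \emph{Trans. Amer. Math. Soc. Ser. B} 7, 2020.

\bibitem[LT19]{LT} M.~Land and G.~Tamme. On the $K$-theory of pullbacks. \emph{Ann. of Math.} 190, 2019.

\bibitem[Lur17]{HA} J.~Lurie. \emph{Higher algebra}. 2017.

\bibitem[Mal17]{Mal} C.~Malkiewich. Cyclotomic structure in the topological Hochschild homology of $DX$. \emph{Algebr. Geom. Topol.} 17, 2017.

\bibitem[NS18]{NS} T.~Nikolaus and P.~Scholze. On topological cyclic homology. \emph{Acta Math.} 221, 2018.

\bibitem[Pon10]{Pon} K.~Ponto. Fixed point theory and trace for bicategories. \emph{Ast\'erisque} 333, 2010.

\bibitem[SW92]{SW} A.~Suslin and M.~Wodzicki. Excision in algebraic $K$-theory. \emph{Ann. of Math.} 136, 1992.

\bibitem[Zha25]{Zha} J.~Zha. On topological coHochschild homology and cotensor products. arXiv:2505.14474.

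\end{thebibliography}

\end{document}
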